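\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Round}{\textsc{Round}}

\begin{document}

\title{A short proof of the 1.488-approximation for concave connection cost
Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof for concave connection cost Facility Location}
\institute{}
\maketitle

\begin{abstract}
Byrka and Lewandowski proved that metric facility location has a
$1.488$-approximation even when each client pays its own nondecreasing concave
function of the connection distance. Facility location with penalties is the
central special case. Their proof combines a greedy algorithm, analysed by a
factor-revealing program, with a clustering-based LP rounding run at a random
scale.

We give a short proof from first principles, with one rounding procedure and one
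potential function. The procedure is the iterative rounding recently developed
for $k$-median. We fix its parameters so that the hard inequality in its analysis
is replaced by a two-case averaging argument, and we treat a penalty as the
initial value of a client's backup cost. The same proof improves the bifactor
$(1.11,1.78)$ to $(1.11,1.712)$. Separately, we give a direct proof of the
guarantee for the greedy algorithm itself.

\keywords{Facility location \and Penalties \and Iterative rounding}
\end{abstract}

\section{Introduction}

An instance of \emph{uncapacitated facility location} (\textsc{ufl}) consists of
facilities $F$ with opening costs $f_i\ge0$, a nonempty set of clients $C$, and a
metric $d$ on $F\cup C$. A solution is a set $S\subseteq F$. It pays $f_i$ for
each $i\in S$, and for each client $j$ the distance $d(j,S)$ to the nearest member
of $S$. In \emph{facility location with penalties} (\textsc{flp}), client $j$ pays
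$\min\{d(j,S),p_j\}$ instead, where $p_j\ge 0$ is its penalty.

Byrka and Lewandowski~\cite{BL} showed that the ratio $1.488$, known for
\textsc{ufl}, extends to \textsc{flp} and to all concave connection costs. They
applied this to the star inventory routing problem with facility location
(\textsc{sirpfl}) of Jiao and Ravi~\cite{JR}. This paper gives a simpler proof of
their theorem.

\subsection{Previous work}

Li's ratio $1.488$ for \textsc{ufl}~\cite{Li} comes from mixing two algorithms.
One is the greedy JMS algorithm~\cite{JMS}, whose bifactor\footnote{An algorithm
has bifactor $(\lambda_f,\lambda_c)$ if, for every solution $S^*$, its expected
cost is at most $\lambda_f$ times the opening cost of $S^*$ plus $\lambda_c$ times
the connection cost of $S^*$, penalties included.} $(1.11,1.78)$ was obtained by
Mahdian, Ye and Zhang~\cite{MYZ} from a factor-revealing program. The other is the
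LP rounding of Byrka and Aardal~\cite{BA}, with a scaling factor drawn from a
carefully chosen distribution. The hardness threshold is about $1.463$~\cite{GK}.

For \textsc{flp}, Li, Du, Xiu and Xu~\cite{LDXX} adapted the rounding and reached
$1.5148$. Qiu and Kern~\cite{QK} proposed a penalized JMS algorithm but withdrew
their analysis. Byrka and Lewandowski~\cite{BL} gave a correct one, by writing a
factor-revealing program with penalties and reducing it to the original program.
Their ratio $1.488$ rests on this reduction together
with~\cite{JMS,MYZ,BA,Li,LDXX}. For concave costs, both algorithms are then
adapted to clients with multiplicities.

A different route opened in 2026, when Byrka et al.~\cite{BGH} introduced an
iterative randomized rounding for $k$-median. OpenAI~\cite{OAI} modified it to
reach the ratio $1+2/e+\varepsilon$. Hajiaghayi, Mahdian and Mirrokni~\cite{HMM}
simplified the procedure for \textsc{ufl} and attained the threshold $1.463\ldots$
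exactly. These two results are stated for linear connection costs. Both use a
potential with changing coefficients and a delicate \emph{comparison inequality},
which is proved in~\cite{OAI} with the help of polynomial certificates.

\subsection{Concave connection costs}

In the problem \textsc{ncc-fl} of~\cite{BL}, each client $j$ has a nondecreasing
concave function $g_j:[0,\infty)\to[0,\infty)$, and $S$ costs
\[
  \sum_{i\in S}f_i+\sum_{j\in C}g_j(d(j,S)).
\]
We put $d(j,\emptyset)=\infty$ and $g_j(\infty)=\sup g_j$, so that \textsc{flp} is
the case $g_j(x)=\min\{x,p_j\}$. Distinct facilities are at positive distance,
since only the cheapest facility at each location is needed. We write
$[x]^+=\max\{x,0\}$, and $|z|=\sum_iz_i$ for a vector $z\ge0$.

\subsection{Our results}

\begin{theorem}\label{thm:main}
For every $\lambda\ge1$, \textsc{ncc-fl} has a randomized polynomial-time
algorithm with bifactor $(\lambda,\,1+0.7945\,e^{1-\lambda})$. In particular,
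\textsc{flp} and \textsc{ncc-fl} have a $1.488$-approximation and a
$(1.11,1.712)$-approximation.
\end{theorem}

The proof, in Sections~\ref{sec:round} and~\ref{sec:concave}, uses no earlier
result on facility location. Its only numerical inputs are two quadratic
inequalities in one variable. The ingredients and their sources are as follows.
\begin{enumerate}
\item The rounding procedure, the form of the potential, and Steps~1 and~2 in
Section~\ref{sec:step} follow~\cite[Section~3]{HMM}, which builds
on~\cite{OAI,BGH}.
\item Our main contribution is a choice of constant coefficients for which the
comparison inequality is unnecessary. Steps~3 and~4 replace it. The idea that a
client's near facilities should pay for its far ones also occurs in~\cite{OAI}.
\item The potential allows any initial backup cost, so penalties need no further
argument. Concave functions are combinations of penalty functions, as
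in~\cite{BL}. As the rounding ignores the clients, we use this fact only in the
analysis.
\item A final round of independent sampling, a standard
device~\cite{CS,HMM}, balances the two factors.
\end{enumerate}

Byrka and Lewandowski also prove that a particular algorithm, the penalized JMS,
has bifactor $(1.11,1.78)$. Theorem~\ref{thm:main} does not need this statement,
but Section~\ref{sec:jms} gives a short proof of it as well.
Section~\ref{sec:irp} recalls the application to uncapacitated \textsc{sirpfl}.
The capacitated ratios in~\cite{BL} come from the bifactors
$(\lambda,1+2e^{-\lambda})$, $\lambda\ge1.6774$, of the earlier LP rounding. These
do not involve the JMS analysis, and we do not reprove them.

\section{Iterative rounding with penalties}\label{sec:round}

Fix $P=0.21$, $\mu=0.3745$, $\eta=0.0037$ and $\beta=1+\mu+2P=1.7945$. We use
only that $0<\mu\le2P\le\frac12$ and that
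\begin{align}
  \frac{1-q}{1-Pq}&\le 1+\eta-4Pq &&\text{for } 0\le q\le1,\label{eq:n1}\\
  \frac{\mu}{w}+2Pw&\ge 2-4P-\mu+2\eta &&\text{for } w>0.\label{eq:n2}
\end{align}
Inequality~\eqref{eq:n1} is equivalent to $0.1764q^2-0.050777q+0.0037\ge0$, and
this quadratic has negative discriminant. In~\eqref{eq:n2}, the left side is at
least $2\sqrt{2P\mu}>0.793$ and the right side is $0.7929$.\footnote{The rounder
values $P=\frac15$, $\mu=\frac25$, $\eta=0$ also satisfy all the conditions. They
give $\beta=\frac95$ and a final ratio of $1.491$.}

Algorithm~\ref{alg:round} opens one facility at a time and reduces the fractional
openings around it. Facility indices range over the support of $z$.

\begin{algorithm}[h]
\caption{$\Round(z)$, for $z\in[0,1]^F$}\label{alg:round}
\begin{enumerate}
\item If $|z|\le1$, return $\{h\}$ with probability $z_h$ for each $h$, and
$\emptyset$ with the remaining probability.
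\item Otherwise, for each $i$ choose a radius $r_i>0$ such that the numbers
\[
  q_{hi}=\min\Big\{1,\ \frac1P\Big[1-\frac{d(h,i)}{r_i}\Big]^+\Big\}
  \qquad\text{satisfy}\qquad \sum_hz_hq_{hi}=1 .
\]
\item Draw $h$ with probability $z_h/|z|$. Put $z^h_i=(1-q_{hi})z_i$ for all $i$,
and return $\{h\}\cup\Round(z^h)$.
\end{enumerate}
\end{algorithm}

The radius exists because $\sum_hz_hq_{hi}$ is continuous in $r_i$, equals
$z_i\le1$ for small $r_i$, and equals $|z|>1$ for large $r_i$. The sum is
piecewise linear in $1/r_i$, so $r_i$ is easy to compute. Since $q_{hh}=1$, the
support shrinks with each call. If $|z|\ge1$, the output is nonempty. Finally, the
definition of $q_{hi}$ gives
\begin{equation}\label{eq:taper}
\begin{aligned}
  d(h,i)&\le(1-Pq_{hi})\,r_i &&\text{if } q_{hi}>0,\\
  d(h,i)&\ge(1-Pq_{hi})\,r_i &&\text{if } q_{hi}<1.
\end{aligned}
\end{equation}

\subsection{Analysis: a potential function}

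Fix a client $j$ and write $d_i=d(i,j)$. We describe the client by a partial
assignment $u\ge0$ with $|u|\le1$ and a \emph{backup cost} $b\ge0$, which it can
always choose to pay. Its potential is
\[
  \Phi(u,b)=(1+\mu+2P|u|)\,V(u)+(1-|u|)\,b,
  \qquad\text{where } V(u)=\sum_iu_id_i .
\]
The coefficient of $V(u)$ lies between $1$ and $\beta\le2$.

\begin{theorem}\label{thm:round}
Let $S=\Round(z)$. Then $\Pr[i\in S]=z_i$ for every $i$. Moreover, for all $b\ge0$
and all $0\le u\le z$ with $|u|\le1$,
\[
  \E\min\{b,d(j,S)\}\le\Phi(u,b).
\]
\end{theorem}

The theorem follows by induction from a lemma about one opening, which we prove in
Section~\ref{sec:step}.

\begin{lemma}\label{lem:step}
Let $|z|>1$, and let $u,b$ be as above. Put $b_h=\min\{b,d_h\}$,
$u^h_i=(1-q_{hi})u_i$, and $\Phi_h=\min\{\Phi(v,b_h):0\le v\le u^h\}$. Then
\[
  \sum_hz_h\big(\Phi_h-\Phi(u,b)\big)\le0 .
\]
\end{lemma}

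\begin{proof}[of Theorem~\ref{thm:round}]
We use induction on the size of the support of $z$. If $|z|\le1$, the first claim
is clear. Each $h$ is then returned with probability at least $u_h$, and these
events are disjoint. So the expectation is at most $V(u)+(1-|u|)b\le\Phi(u,b)$.

If $|z|>1$, the induction hypothesis and $\sum_hz_hq_{hi}=1$ give
\[
  \Pr[i\in S]=\frac{z_i}{|z|}+\sum_h\frac{z_h}{|z|}(1-q_{hi})z_i=z_i .
\]
Given that $h$ is drawn, $\min\{b,d(j,S)\}=\min\{b_h,d(j,\Round(z^h))\}$. Since
$u^h\le z^h$, this has expectation at most $\Phi_h$ by induction.
Lemma~\ref{lem:step} completes the proof.\qed
\end{proof}

Penalties are now handled by starting with the penalty as the backup cost.

\begin{corollary}\label{cor:penalty}
Let $S=\Round(z)$, and let $0\le x\le z$ with $|x|=1$. For every $p\ge0$,
\[
  \E\min\{d(j,S),p\}\le\beta\sum_ix_i\min\{d_i,p\}.
\]
\end{corollary}

\beg{proof}
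Let $u_i=x_i$ if $d_i<p$, and $u_i=0$ otherwise. The sum on the right equals
$V(u)+(1-|u|)p$, and $\Phi(u,p)$ is at most $\beta$ times this.\qed
\end{proof}

\subsection{Bounding the change of the potential}\label{sec:step}

\begin{proof}[of Lemma~\ref{lem:step}]
Write $\Phi=\Phi(u,b)$ and $w=|u|$. If $w=0$, then $\Phi_h=b_h\le b=\Phi$, so
assume $w>0$. Expectations below are over two independent facilities $i$ and $t$,
each drawn from the distribution $u/w$. Let $m=\E_i\,d_i$, so that $V(u)=wm$.

\medskip\noindent\textbf{Step 1 --- two bounds on $\Phi_h$.}
First take $v=u^h$. The product $(1-q_{hi})(1-q_{ht})$ is at most the mean of the
squares of its factors. Hence, by symmetry,
\[
  2|v|V(v)=\sum_{i,t}v_iv_t(d_i+d_t)\le w\sum_iu_i(1-q_{hi})^2(m+d_i).
\]
Also $2wV(u)=w\sum_iu_i(m+d_i)$ and $b_h\le b$. Therefore
\begin{equation}\label{eq:A}
\begin{gathered}
  \Phi_h-\Phi\le\sum_iu_iq_{hi}B_{hi},\\
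  \text{where } B_{hi}=b_h-(1+\mu)d_i-(2-q_{hi})Pw(m+d_i).
\end{gathered}
\end{equation}
Next take $v_i=u^h_i$ if $2d_i<d_h$, and $v_i=0$ otherwise. From
$\Phi(v,b_h)\le2V(v)+(1-|v|)d_h$ we get
\begin{equation}\label{eq:B}
  \Phi_h\le d_h-\sum_iu_i(1-q_{hi})[d_h-2d_i]^+ .
\end{equation}

\medskip\noindent\textbf{Step 2 --- summing over $h$.}
We apply \eqref{eq:B} with weight $u_h$ and \eqref{eq:A} with weight $z_h-u_h$.
Put $G=\E_{i,t}\big[(1-q_{ti})[d_t-2d_i]^+\big]$. The first part gives
\begin{equation}\label{eq:own}
  \sum_hu_h(\Phi_h-\Phi)\le wm-(1+\mu+2Pw)w^2m-w(1-w)b-w^2G .
\end{equation}
For the second part, fix $i$ and let $\rho_i=\E_t\,q_{ti}$. The weights
$(z_h-u_h)q_{hi}$ are nonnegative, and their sum over $h$ is
\[
  1-w\rho_i=(1-w)+w(1-\rho_i).
\]
Among the $h$ with $q_{hi}>0$, choose one that maximizes $B_{hi}$. For this $h$
put $s_i=q_{hi}$ and $a_i=(2-s_i)P$. We have $b_h\le b$, and also
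$b_h\le d_i+(1-Ps_i)r_i$ by \eqref{eq:taper} and the triangle inequality. Using
these two bounds with weights $1-w$ and $w(1-\rho_i)$ gives
\begin{equation}\label{eq:other}
\begin{split}
  \sum_h(z_h-u_h)q_{hi}B_{hi}\le{}&(1-w)b+w(1-\rho_i)\big(d_i+(1-Ps_i)r_i\big)\\
  &-(1-w\rho_i)\big((1+\mu)d_i+a_iw(m+d_i)\big).
\end{split}
\end{equation}
Multiply \eqref{eq:other} by $u_i$, sum over $i$, add \eqref{eq:own}, and divide
by $w^2$. The terms with $b$ cancel, and $D=w^{-2}\sum_hz_h(\Phi_h-\Phi)$
satisfies
\begin{equation}\label{eq:D}
\begin{split}
  D\le{}&\E_i\big[(1-Ps_i)(1-\rho_i)r_i-a_i(m+d_i)\big]\\
  &+\E_i\big[\rho_i\big(\mu d_i+a_iw(m+d_i)\big)\big]
   -\Big(\frac\mu w+\mu+2Pw\Big)m-G .
\end{split}
\end{equation}

\medskip\noindent\textbf{Step 3 --- removing the radii.}
If $q_{ti}<1$, then $(1-Pq_{ti})r_i\le d(t,i)\le d_i+d_t$ by \eqref{eq:taper}. So
\eqref{eq:n1} gives
\[
  (1-q_{ti})r_i\le(1+\eta-4Pq_{ti})(d_i+d_t),
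\]
which also holds trivially if $q_{ti}=1$. Put $\theta_i=4P(1-Ps_i)$. Averaging
over $t$ and using $1-Ps_i-a_i=1-2P$, we bound the first bracket in \eqref{eq:D}
by
\[
  (1-2P+\eta)(m+d_i)-\theta_i\,\E_t\big[q_{ti}(d_i+d_t)\big].
\]
Since $4P\le1$, we have $2P\le\theta_i\le4P$ and $a_i\le\theta_i-2P$. As $w\le1$
and $\mu\le2P$, the second bracket is at most
$\rho_i\big(\theta_i(m+d_i)-2Pm\big)$. Substituting both bounds yields
\[
  D\le\Big(2-4P-\mu+2\eta-\frac\mu w-2Pw\Big)m+\E_{i,t}\,X_{it},
\]
where
\[
  X_{it}=q_{ti}\big(\theta_i(m-d_t)-2Pm\big)-(1-q_{ti})[d_t-2d_i]^+ .
\]
The first term is nonpositive by \eqref{eq:n2}.

\medskip\noindent\textbf{Step 4 --- near facilities pay for far ones.}
Let $\chi(x)=2P[m-2x]^+$. We claim that for every $i$,
\begin{equation}\label{eq:row}
  \E_t\,X_{it}\le\E_t\,\chi(d_t)-\chi(d_i).
\end{equation}
The right side has mean zero over $i$, so \eqref{eq:row} gives $D\le0$ and proves
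the lemma. There are two cases.
\begin{enumerate}
\item $2d_i\ge m$, so $\chi(d_i)=0$. The quantity $\theta_i(m-d_t)-2Pm$ is
negative if $d_t>m$. Otherwise it is at most $2P(m-2d_t)$, because
$\theta_i\le4P$. Hence $X_{it}\le\chi(d_t)$.
\item $2d_i<m$. As $\theta_i\le1$, we have
$[d_t-2d_i]^+\ge\theta_i(d_t-2d_i)$, and so
\[
  X_{it}\le\theta_i(m-d_t)-q_{ti}\cdot2Pm-(1-q_{ti})\cdot\theta_i(m-2d_i).
\]
Both $2Pm$ and $\theta_i(m-2d_i)$ are at least $\chi(d_i)$, and $m-d_t$ has mean
zero. Hence $\E_t\,X_{it}\le-\chi(d_i)$.\qed
\end{enumerate}
\end{proof}

\section{From penalties to NCC-FL}\label{sec:concave}

\begin{proof}[of Theorem~\ref{thm:main}]
Put $\tau=\lambda-1$ and $\lambda_c=1+(\beta-1)e^{-\tau}$. Let $(x,y)$ minimize
\[
  \lambda\sum_if_iy_i+\lambda_c\sum_jC_j,
  \qquad\text{where } C_j=\sum_ix_{ij}\,g_j(d(i,j)),
\]
subject to $\sum_ix_{ij}=1$ for all $j$ and $0\le x_{ij}\le y_i\le1$ for all
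$i,j$. Let $S=\Round(y)$, which is nonempty because $|y|\ge1$. Let $T$ contain
each facility $i$ independently with probability $\min\{1,\tau y_i\}$. Return the
cheaper of $S\cup T$ and $\emptyset$.

Every nonempty solution is feasible for this linear program. So it suffices to
show that $S\cup T$ contains each $i$ with probability at most $\lambda y_i$, and
that each client $j$ pays at most $\lambda_cC_j$ in expectation. The first
statement follows from Theorem~\ref{thm:round}.

For the second, let $0=\delta_0<\dots<\delta_n$ list $0$ and the distances from
$j$ to the facilities. Let $\sigma_k$ be the slope of the chord of $g_j$ over
$[\delta_{k-1},\delta_k]$, and let $\sigma_{n+1}=0$. For every
$\delta\in\{\delta_0,\dots,\delta_n\}$,
\[
  g_j(\delta)=g_j(0)+\sum_{k=1}^n(\sigma_k-\sigma_{k+1})\min\{\delta,\delta_k\}.
\]
All the coefficients are nonnegative. Applying Corollary~\ref{cor:penalty} to each
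term gives $\E\,g_j(d(j,S))\le\beta C_j$.

Now draw a Poisson number, with mean $\tau$, of independent samples from the
distribution $(x_{ij})_{i\in F}$. The facilities appear among the samples
independently, $i$ with probability $1-e^{-\tau x_{ij}}\le\min\{1,\tau y_i\}$. We
may therefore couple $T$ with the samples, independently of $S$, so that $T$
contains them all. Connect $j$ to the first sample if there is one, and to $S$
otherwise. The expected cost is at most
\[
  (1-e^{-\tau})\,C_j+e^{-\tau}\beta C_j=\lambda_cC_j .
\]
Finally, $\lambda=1.4879$ gives $\lambda_c<1.4878$, and $\lambda=1.11$ gives
$\lambda_c<1.712$.\qed
\end{proof}

\begin{remark}
The running time above counts arithmetic operations. To keep the bit lengths
polynomial, round each $z^h_i$ up to a multiple of a power of two that is smaller
than $\frac{\varepsilon}{|F|}\min\{y_i:y_i>0\}$. This preserves the support and
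the inequality $u^h\le z^h$, so the connection bound is unchanged. Facility $i$
then lies in $S$ with probability at most $(1+\varepsilon)y_i$. Both numerical
guarantees of Theorem~\ref{thm:main} have room for this $\varepsilon$.
\end{remark}

\section{The greedy algorithm with concave costs}\label{sec:jms}

This section is independent of the previous two. Assume that the $g_j$ are
continuous. The greedy algorithm lets a time $t$ grow from $0$ and maintains a set
$S$, initially empty. Client $j$ has radius $R_j=\min\{t,d(j,S)\}$ and offers
$[g_j(R_j)-g_j(d(i,j))]^+$ to each facility $i$. Facilities are opened one at a
time, as soon as their offers sum to their opening cost. For \textsc{flp} this is
the penalized JMS algorithm of~\cite{QK,BL}.

Call a pair $\lambda_f,\lambda_c\ge1$ \emph{valid} if
$\sum_jt_j\le\lambda_ff+\lambda_c\sum_jd_j$ holds for all $k$ and all nonnegative
numbers $f$, $t_1\le\dots\le t_k$, $d_1,\dots,d_k$ and $r_{j,l}$ ($j<l\le k$) that
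satisfy
\begin{gather}
  r_{j,l+1}\le r_{j,l},\qquad t_l\le r_{j,l}+d_j+d_l,\label{eq:j1}\\
  \sum_{j<l}[r_{j,l}-d_j]^++\sum_{j\ge l}[t_l-d_j]^+\le f
  \qquad\text{for all } l.\label{eq:j2}
\end{gather}
This is the factor-revealing program for \textsc{ufl} from~\cite{JMS}. The pair
$(1.11,1.78)$ is valid~\cite[Lemma~2]{MYZ}.

\begin{theorem}\label{thm:jms}
Every valid pair is a bifactor of the greedy algorithm for \textsc{ncc-fl}.
\end{theorem}

The times $t_j$ and the weights $z_j$ below are those of~\cite{BL}. Reading $z_j$
as the slope of a chord removes the intermediate programs used there.

\begin{proof}
If nothing ever opens, then no facility can save more than its opening cost, and
$\emptyset$ is optimal. Otherwise let $t_j$ be the first time $t$ at which
$d(j,S)\le t$. An opening lowers $\sum_jg_j(R_j)$ by exactly its cost, and between
openings $R_j$ grows only while $t<t_j$. So the algorithm pays $\sum_jg_j(t_j)$,
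which is at most the cost of $\emptyset$.

Now take one facility of a nonempty comparison solution. Let $f$ be its cost, and
let its clients $j$ be at distances $d_j$ from it. It suffices to prove
$\sum_jg_j(t_j)\le\lambda_ff+\lambda_c\sum_jg_j(d_j)$, and we may discard the
clients with $t_j\le d_j$. Let $z_j\ge0$ be the slope of the chord of $g_j$ over
$[d_j,t_j]$. By concavity,
\begin{equation}\label{eq:chord}
  z_jd_j\le g_j(d_j),\qquad
  z_j[x-d_j]^+\le[g_j(x)-g_j(d_j)]^+\quad\text{for } 0\le x\le t_j .
\end{equation}

For an integer $M$, list each client $j$ exactly $\lfloor Mz_j\rfloor$ times, in
nondecreasing order of $t_j$. Let $r_{j,l}$ be the limit of $R_j$ as $t$ increases
to $t_l$. Then $r_{j,l}\le t_j$. If $t_j\ge t_l$, then $r_{j,l}=t_l$. Otherwise
$r_{j,l}$ is the distance from $j$ to the facilities opened before time $t_l$, all
of which are at distance at least $t_l$ from client $l$. This gives \eqref{eq:j1}.
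The offers to our facility never exceed $f$, so by \eqref{eq:chord} the list
satisfies \eqref{eq:j2} with $Mf$ in place of $f$.

Apply validity, divide by $M$ and let $M\to\infty$. We obtain
$\sum_jz_jt_j\le\lambda_ff+\lambda_c\sum_jz_jd_j$. Hence, by \eqref{eq:chord},
\[
  \sum_j\big(g_j(t_j)-g_j(d_j)\big)=\sum_jz_j(t_j-d_j)
  \le\lambda_ff+(\lambda_c-1)\sum_jg_j(d_j),
\]
as required.\qed
\end{proof}

\section{Application to SIRPFL}\label{sec:irp}

In uncapacitated \textsc{sirpfl}~\cite{JR}, every client has demands over a time
horizon. A delivery from an open facility $i$ to client $j$ costs $d(i,j)$, and
goods delivered early incur holding costs. As usual, delivering a unit earlier
never lowers its holding cost.

\begin{corollary}[\cite{BL}]
Uncapacitated \textsc{sirpfl} has a $1.488$-approximation.
\end{corollary}

\begin{proof}
We follow the reduction in~\cite{BL}. Each client uses its nearest open facility.
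If that facility is at distance $x$, a schedule $\pi$ with $n_\pi$ deliveries and
holding cost $H_\pi$ costs $n_\pi x+H_\pi$. The function
$g_j(x)=\min_\pi(n_\pi x+H_\pi)$ is nonnegative, nondecreasing and concave. Its
values and the optimal schedules are found by the lot-sizing dynamic
program~\cite{WW}. Theorem~\ref{thm:main} applies.\qed
\end{proof}

\end{document}
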